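\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Disproving the Duchet--Meyniel conjecture on schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Duchet and Meyniel proposed the following weakening of Hadwiger's conjecture: in every $p$-chromatic graph, the edges of $K_p$ can be represented by connected subgraphs so that two subgraphs meet exactly when the two edges do. Such a representation does not force a $K_p$-minor, so the recent disproof of Hadwiger's conjecture leaves this question open. We show that the weakening is false as well. For all large $p$ there is a $p$-chromatic graph with independence number~2 in which $K_q$ has no such representation for any $q>(2/3+10^{-100})p$. For independence number~2 the constant cannot be lowered below $2/3$. The proof combines a symmetry argument with OpenAI's supersaturation theorem. By a separate, elementary construction we also obtain $p$-chromatic graphs in which no proper coloring has more than $O(p^{59/60})$ vertices of different colors that are pairwise joined by Kempe chains.
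\end{abstract}

\section{Introduction}

What path structure does a large chromatic number force? Hadwiger's conjecture predicted that a $p$-chromatic graph has a $K_p$-minor, and there is a natural way to break this prediction into two steps. First find a path for each edge of $K_p$, taking care only that paths for disjoint edges are disjoint. Then untangle these paths to get a minor. The first step is captured by the following notion.

\begin{definition}\label{d:duchet}
An {\em $H$-Duchet scheme} in a graph $G$ assigns a connected subgraph $C_e$ of $G$ to each edge $e$ of $H$, in such a way that $C_e$ and $C_f$ share a vertex precisely when $e$ and $f$ share an endpoint.
\end{definition}

We take the definition, and the conjecture that goes with it, in the form recorded by K\"undgen, Pelsmajer and Ramamurthi~\cite[Section~1]{KPR}.

\begin{conjecture}[Duchet and Meyniel]\label{conj}
If $\chi(G)=p$, then $G$ has a $K_p$-Duchet scheme.
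\end{conjecture}

The second step is the subject of~\cite{KPR}. There an {\em $H$-scheme} consists of a root in $G$ for each vertex of $H$ and a path for each edge of $H$; the path joins the two relevant roots and avoids the others, and all paths through any one vertex have an endpoint in common. Every $H$-minor yields an $H$-scheme, and every $H$-scheme is an $H$-Duchet scheme. It is shown in~\cite{KPR} that a $K_4$-scheme can always be untangled into a rooted minor, while a $K_7$-scheme cannot. Kriesell and Mohr~\cite{KM} study the same question in the language of Kempe chains. For large cliques the second step fails even without roots. Constructions of B\"ohme, Kostochka and Thomason~\cite{BKT} and of Bonamy, Heinrich, Legrand-Duchesne and Narboni~\cite{BHLN} give graphs on $2p$ vertices that have a $K_p$-scheme, although their Hadwiger number $h(G)$, the order of a largest complete minor, is at most $(2/3+o(1))p$.

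Hadwiger's conjecture itself was recently disproved by OpenAI~\cite{OAI}, using graphs with independence number~2. Ryan then pushed the ratio $h(G)/\chi(G)$ arbitrarily close to $2/3$ (see~\cite{Wood}). This does not decide Conjecture~\ref{conj}. Indeed, $h(G)\ge \frac23\chi(G)$ whenever $\alpha(G)\le 2$ (see~\cite[Section~1]{Wood}), and by the examples above a factor of $2/3$ can be lost in the second step alone. So it remained possible that the paths always exist and only the untangling fails.

We show that the paths need not exist. Our main result (Theorem~\ref{main}) is that for every large $p$ some $p$-chromatic graph with independence number~2 has no $K_q$-Duchet scheme with
\[
q>\Bigl(\tfrac23+10^{-100}\Bigr)p .
\]
Thus Conjecture~\ref{conj} is false, and the first step alone can lose essentially the whole factor. The same graphs locate the point at which schemes stop being guaranteed when we pass from stable sets to cliques through complete split graphs (Corollary~\ref{split}).

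The most obvious source of paths in a colored graph is its Kempe chains. Duchet and Meyniel already knew that Kempe chains do not always provide a scheme for $K_p$ (see~\cite[Section~3]{KPR}). We prove that they can fall short by a power of $p$: there are $p$-chromatic graphs in which, whatever proper coloring is used, Kempe chains provide a $K_q$-scheme only for $q=O(p^{59/60})$ (Theorem~\ref{kempe}). In contrast, Norin~\cite{Norin} proved that $\chi(G)\le 3h(G)-2$, so these graphs do have complete minors of order linear in $p$.

Section~\ref{def-sec} reduces both problems to finding a certain four-vertex configuration in every large family of disjoint vertex pairs. Section~\ref{kempe-sec} deals with Kempe chains, where only non-adjacent pairs matter; it uses nothing beyond Chernoff's inequality. For minors only adjacent pairs matter, and these are handled by the supersaturation theorem of~\cite{OAI}, which we quote without proof as Theorem~\ref{raw}. For schemes, both kinds of pairs must be handled in the same graph. We do this in Section~\ref{twist-sec} by applying an automorphism to one member of each pair, which turns one kind of pair into the other. Sections~\ref{sample-sec} and~\ref{main-sec} complete the proof, and Section~\ref{question-sec} lists some problems that remain.

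\section{Definitions and observations}\label{def-sec}

Graphs are finite and simple. We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the independence, clique and chromatic numbers. Note that $\alpha(G)\le 2$ exactly when the complement of $G$ is triangle-free, and that in this case $\chi(G)\ge |V(G)|/2$.

\begin{definition}
A {\em pairing} of a set is a family of ordered pairs $(x,x')$ of its elements in which no element occurs twice. Its {\em size} is the number of pairs. Two members $(x,x')$ and $(y,y')$ of a pairing of $V(G)$ {\em clash} if there is no $x,y$-path in the subgraph induced by $\{x,x',y,y'\}$. A pairing is {\em clash-free} if no two of its members clash.
\end{definition}

\begin{remark}\label{r:clash}{\rm
Suppose that $xy$ and $x'y'$ are non-edges of $G$. Then $(x,x')$ and $(y,y')$ clash in each of the following cases.
\begin{enumerate}
\item $xy'$ and $x'y$ are non-edges. Then no edge joins $\{x,x'\}$ to $\{y,y'\}$.
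\item $xx'$ and $yy'$ are non-edges. Then no edge joins $\{x,y'\}$ to $\{x',y\}$.
\end{enumerate}
}\end{remark}

The next lemma says that if clash-free pairings are small, then a scheme must spend about three vertices of $G$ on each vertex of a clique.

\begin{lemma}\label{count}
Let $G$ be an $m$-vertex graph in which every clash-free pairing has size at most $k$, and let $H$ have minimum degree $\delta\ge2$. If $G$ has an $H$-Duchet scheme, then
\[
|V(H)|+2\omega(H)\le m+\frac{18m}{\delta-1}+5\sqrt{7km}+2 .
\]
\end{lemma}

\begin{proof}
Let $\{C_e:e\in E(H)\}$ be the scheme. For $x\in V(G)$ let $E_x$ be the set of edges $e$ with $x\in V(C_e)$. These edges meet pairwise, so if $E_x$ is non-empty, then it is a triangle or its edges have a common endpoint. In the first case call the three edges {\em exceptional}. In the second case let $f(x)$ be a common endpoint. There are at most $3m$ exceptional edges; call the other edges of $H$ {\em ordinary}.

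The sets $V_u=f^{-1}(u)$ with $u\in V(H)$ are disjoint. If $uv$ is ordinary, then $V(C_{uv})\subseteq V_u\cup V_v$. Hence, if $uv$ and $uw$ are distinct ordinary edges, then
\begin{equation}\label{e:meet}
\emptyset\ne V(C_{uv})\cap V(C_{uw})\subseteq V_u .
\end{equation}
Call $u$ {\em normal} if it is incident with at least two ordinary edges. Every other vertex is incident with at least $\delta-1$ exceptional edges, so at most $6m/(\delta-1)$ vertices are not normal. If $u$ is normal, then by~\eqref{e:meet} the sets $V(C_{uv})\cap V_u$ with $uv$ ordinary are non-empty and meet pairwise. In particular $V_u\ne\emptyset$. If moreover $|V_u|\le2$, then these sets have a common element $r_u$.

Let $W$ be a maximum clique of $H$, and for $i=1,2$ let $W_i$ be the set of normal vertices $u\in W$ with $|V_u|=i$. If $u,v\in W_1\cup W_2$ and $uv$ is ordinary, then $C_{uv}$ contains an $r_u,r_v$-path inside $V_u\cup V_v$.

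We claim that a pairing of size $j$ with at most $3m$ clashes has $j\le\sqrt{7km}$. By Tur\'an's theorem it contains a clash-free pairing of size at least $j^2/(j+6m)\ge j^2/(7m)$, and the claim follows.

Order each set $V_u$ with $u\in W_2$ so that $r_u$ comes first. In the resulting pairing, $V_u$ and $V_v$ can clash only if $uv$ is exceptional. So $|W_2|\le\sqrt{7km}$. Next, split the vertices $r_u$ with $u\in W_1$ arbitrarily into ordered pairs, leaving out at most one. If the pairs starting with $r_u$ and $r_v$ clash, then $r_ur_v\notin E(G)$, and again $uv$ is exceptional. So $|W_1|\le 2\sqrt{7km}+1$.

Finally, compare $|V_u|$ with $3$ for $u\in W$ and with $1$ for $u\notin W$. We get
\[
m\ge\sum_{u\in V(H)}|V_u|\ge |V(H)|+2|W|-3\cdot\frac{6m}{\delta-1}-2|W_1|-|W_2| ,
\]
which gives the result.
\end{proof}

\section{Schemes made of Kempe chains}\label{kempe-sec}

Given a proper coloring of $G$, a set of vertices is {\em Kempe-linked} if its members have different colors and every two of them are joined by a path that uses only their two colors. For a Kempe-linked set of size $q$ these paths form a $K_q$-scheme.

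To keep such sets small we need a triangle-free graph in which every large pairing has members $(x,x')$ and $(y,y')$ such that $xy$ and $x'y'$ are both edges. A statement of this kind, for pairings of linear size, is at the heart of the disproof of the odd Hadwiger conjecture by K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}. Like them, we use the idea of Hefty, Horn, King and Pfender~\cite{HHKP} of overlaying two random graphs and deleting the edges that close mixed triangles. We blow up only one of the two graphs, and this lets us use the same lemma once at each scale.

\begin{lemma}\label{random}
For every sufficiently large $n$ there is a triangle-free $n$-vertex graph $R$ with the following property. If $\mathcal A$ and $\mathcal B$ are disjoint subfamilies of a pairing of $V(R)$, each of size at least $n^{4/5}$, then there are $(x,x')\in\mathcal A$ and $(y,y')\in\mathcal B$ such that $x$ and $y$ are adjacent, while $x'$ and $y'$ have no common neighbor.
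\end{lemma}

\begin{proof}
Let $k=\lceil n^{4/5}\rceil$ and take the binomial random graph with edge probability $\pi=n^{-3/4}$. By the inequalities of Chernoff and Markov, with probability at least $5/6-o(1)$ it has maximum degree at most $2n^{1/4}$ and at most $n^{3/4}$ triangles.

Fix $\mathcal A$ and $\mathcal B$, each of size exactly $k$. Let $Z$ consist of the $k^2$ potential edges $xy$ with $(x,x')\in\mathcal A$ and $(y,y')\in\mathcal B$. Call $xy\in Z$ {\em good} if $x'$ and $y'$ have no common neighbor. Reveal all potential edges outside $Z$. No member of $Z$ contains a second entry of a pair in $\mathcal A\cup\mathcal B$, so we now know which members of $Z$ are good.

Suppose that the revealed graph has maximum degree at most $2n^{1/4}$. Then each $x'$ has a common neighbor with at most $4n^{1/2}$ of the vertices $y'$, so at least $k^2/2$ members of $Z$ are good. By Chernoff's inequality, the conditional probability that fewer than $k^2\pi/4$ of them are edges is at most $\exp(-k^2\pi/16)$. There are at most $n^{4k}$ choices for $\mathcal A$ and $\mathcal B$, and $n^{4k}\exp(-k^2\pi/16)=o(1)$ because $k\pi\ge n^{1/20}$.

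So there is a graph with at most $n^{3/4}$ triangles in which every choice of $\mathcal A$ and $\mathcal B$ has at least $k^2\pi/4\ge n^{17/20}/4>n^{3/4}$ good edges. Obtain $R$ by deleting an edge from each triangle. This creates no common neighbors, and for each choice a good edge survives.
\end{proof}

\begin{prop}\label{overlay}
For every sufficiently large $\ell$ there is a triangle-free graph $F$ whose vertex set is partitioned into $\ell$ stable sets of size $\ell^{11}$, called {\em cells}, with the following property. Every pairing of size at least $10\ell^{59/5}$ in which each pair meets two cells has members $(x,x')$ and $(y,y')$ with $xy,x'y'\in E(F)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{random} twice, to get a graph $R_1$ on the $\ell$ cells and a graph $R_2$ on the $\ell^{12}$ vertices. Vertices $u,v$ in different cells are adjacent in $F$ if
\begin{enumerate}
\item their cells are adjacent in $R_1$, and $u,v$ have no common neighbor in $R_2$, or
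\item $u,v$ are adjacent in $R_2$, and their cells have no common neighbor in $R_1$.
\end{enumerate}
A triangle of $F$ would have two edges $uv,uw$ that obey the same rule~$i$. Then $v$ and $w$ (or their cells, if $i=1$) have a common neighbor in $R_i$. This prevents $vw$ from obeying the other rule, and also from obeying rule~$i$, since $R_i$ is triangle-free. So $F$ is triangle-free.

Consider a pairing as in the statement. A pair $(x,x')$ has {\em type} $(B,B')$ if $x$ lies in the cell $B$ and $x'$ lies in the cell $B'$. A type is {\em heavy} if at least $(\ell^{12})^{4/5}=\ell^{48/5}$ pairs have this type. The other types account for at most $\ell^{58/5}$ pairs, so at least $9\ell^{59/5}$ pairs have heavy types.

Choose a maximal family of heavy types that forms a pairing of the cells, and let $j$ be its size. Every heavy type uses one of the $2j$ cells in this family, and each cell meets at most $\ell^{11}$ pairs. Hence $2j\ell^{11}\ge9\ell^{59/5}$, and $j\ge4\ell^{4/5}$. Split the family into two nearly equal parts and use the property of $R_1$. We obtain heavy types $(B,B')$ and $(C,C')$ on four distinct cells such that $B$ and $C$ are adjacent in $R_1$, while $B'$ and $C'$ have no common neighbor in $R_1$.

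Now reverse the pairs of these two types and use the property of $R_2$. We obtain $(x,x')$ of type $(B,B')$ and $(y,y')$ of type $(C,C')$ such that $x'$ and $y'$ are adjacent in $R_2$, while $x$ and $y$ have no common neighbor in $R_2$. Then $xy$ obeys the first rule and $x'y'$ obeys the second.
\end{proof}

\begin{theorem}\label{kempe}
There is a constant $c$ such that for every sufficiently large $p$ there is a $p$-chromatic graph $G$ with $\alpha(G)\le2$ in which every Kempe-linked set of every proper coloring has size at most $cp^{59/60}$.
\end{theorem}

\begin{proof}
Take $F$ from Proposition~\ref{overlay} with $\ell=\lceil(2p)^{1/12}\rceil$. Its complement has chromatic number at least $p$, and so it has a $p$-chromatic induced subgraph $G$. Fix a proper coloring of $G$ and a Kempe-linked set $S$. Color classes have size at most~2. Let $S_i$ consist of the vertices of $S$ whose class has size $i$.

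The classes of the vertices $x\in S_2$, written with $x$ first, form a clash-free pairing of $V(G)$. Each of them is an edge of $F$, so it meets two cells. By Proposition~\ref{overlay} and Remark~\ref{r:clash}.2, we have $|S_2|<10\ell^{59/5}$.

The set $S_1$ is a clique of $G$, and hence stable in $F$. Pair up its vertices greedily, always using two different cells, until the remaining ones lie in a single cell. Proposition~\ref{overlay} shows that $|S_1|<20\ell^{59/5}+\ell^{11}$. Altogether $|S|<31\ell^{59/5}=O(p^{59/60})$.
\end{proof}

\section{Twisting holes}\label{twist-sec}

General schemes can use adjacent pairs as well, and for these we need the construction of~\cite[Sections~2 and~3]{OAI}. We describe as much of it as we use. All linear algebra is over $\F$.

Let $g=10^9+1$ and let $I$ be a set of size $\binom g2$. The construction has a parameter $N$, which may be any sufficiently large multiple of a certain fixed positive integer $M_0$. For each such $N$ it specifies
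\begin{itemize}
\item positive integers $d$ and $d'$ with $d'\ge1000$ and $N\ge2(d+d')$ (our $d'$ is called $h$ in~\cite{OAI}),
\item a $d\times d$ matrix $E$,
\item a vector space $\mathcal X$ of tuples $x=(x_i)_{i\in I}$ of $d\times d$ matrices, and
\item a linear functional $a$ and a symmetric bilinear form $T$ on $\mathcal X$.
\end{itemize}
The particular choice of these data matters for the proof of Theorem~\ref{raw}, but not for anything we do with it.

Let $\Omega$ be the set of all tuples $o=(P_i,Q_i,X_i,Y_i)_{i\in I}$, where $P_i,Q_i$ are $N\times d$ matrices, $X_i,Y_i$ are $N\times d'$ matrices, the matrices $[P_i\ X_i]$ and $[Q_i\ Y_i]$ have full column rank, and
\begin{equation}\label{e:frame}
P_i^\tr Q_i=E,\qquad X_i^\tr Q_i=0,\qquad P_i^\tr Y_i=0 .
\end{equation}
This set is non-empty, and $\log|\Omega|=O(N^2)$. Each $o\in\Omega$ determines an injective linear map $U_o$ from $\mathcal X$ to the space of tuples $\xi=(\xi_i)_{i\in I}$ of $N\times N$ matrices, and a linear functional $u_o$ on that space:
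\[
U_ox=(P_ix_iQ_i^\tr)_{i\in I},\qquad u_o(\xi)=\sum_{i\in I}\Tr(X_iY_i^\tr\xi_i).
\]

\begin{definition}[\cite{OAI}]\label{d:hole}
For $o,z\in\Omega$, we say that $oz$ is a {\em hole} if there are $x,y\in\mathcal X$ such that
\begin{gather*}
U_ox=U_zy,\qquad a(x)+a(y)=1,\\
u_z\circ U_o=a+T(x,\cdot),\qquad u_o\circ U_z=a+T(y,\cdot).
\end{gather*}
\end{definition}

Holes will become the non-edges of our graphs. For any finite set $\Omega$, call a probability distribution on $\Omega^2$ {\em $(\kappa,\Lambda)$-spread} if both of its marginals give each point mass at most $\kappa/|\Omega|$, and the distribution itself gives each point mass at most $\Lambda/|\Omega|^2$. The second part of the following result is the ``raw supersaturation'' theorem of~\cite[Section~3]{OAI}.

\begin{theorem}[OpenAI~\cite{OAI}]\label{raw}
For every sufficiently large multiple $N$ of $M_0$ the following hold.
\begin{enumerate}
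\item The hole relation is symmetric and has no loops and no triangles.
\item Let $\sigma$ be a $(2^{1000},2^{4000gN})$-spread distribution on $\Omega^2$ whose support contains no holes. If $(o,o')$ and $(z,z')$ are drawn independently from $\sigma$, then with probability at least $2^{-100gN}$ all four of $oz$, $oz'$, $o'z$, $o'z'$ are holes.
\end{enumerate}
\end{theorem}

The restriction on the support cannot be dropped: if $oo'$ is a hole, then the conclusion would produce a triangle. For such pairs, however, Remark~\ref{r:clash}.2 asks only for the two holes $oz$ and $o'z'$. This requirement compares first entries with first entries and second entries with second entries. It is therefore unaffected if we move all second entries by an automorphism, and we will do so in a way that destroys the holes $oo'$.

For $A\in\GL_N(\F)$ and $o\in\Omega$, put
\[
Ao=(AP_i,\,A^{-\tr}Q_i,\,AX_i,\,A^{-\tr}Y_i)_{i\in I},
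\]
where $A^{-\tr}$ is the transpose of $A^{-1}$.

\begin{lemma}\label{auto}
The map $o\mapsto Ao$ is a permutation of $\Omega$, and $oz$ is a hole if and only if $(Ao)(Az)$ is a hole.
\end{lemma}

\begin{proof}
Ranks and the products in~\eqref{e:frame} are unchanged, so $Ao\in\Omega$, and $A^{-1}$ gives the inverse map. Let $c_A$ be the linear bijection $(\xi_i)\mapsto(A\xi_iA^{-1})$. Then $U_{Ao}=c_A\circ U_o$. Moreover,
\[
u_{Ao}(c_A\xi)=\sum_{i\in I}\Tr(AX_iY_i^\tr A^{-1}A\xi_iA^{-1})=u_o(\xi).
\]
It follows that $u_{Az}\circ U_{Ao}=u_z\circ U_o$ for all $o,z\in\Omega$, and that $U_{Ao}x=U_{Az}y$ if and only if $U_ox=U_zy$. So the conditions of Definition~\ref{d:hole} are the same for both pairs.
\end{proof}

\begin{lemma}\label{rare}
Fix $o,o'\in\Omega$ and choose $A\in\GL_N(\F)$ uniformly at random. Then $o(Ao')$ is a hole with probability at most $1/2$.
\end{lemma}

\begin{proof}
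Write $o'=(P_i',Q_i',X_i',Y_i')_{i\in I}$, and suppose that $x,y$ witness a hole $o(Ao')$. Since $a(x)+a(y)=1$, they are not both zero. By injectivity, $U_ox=U_{Ao'}y\ne0$. So for some $i$ the $i$th matrix of this tuple has a non-zero column, and this column lies in the column spaces of both $P_i$ and $AP_i'$.

The column spaces of $P_i$ and $P_i'$ have dimension $d$, and $A$ sends each non-zero vector to a uniformly random non-zero vector. Hence the probability in question is at most
\[
|I|\,\frac{(2^d-1)^2}{2^N-1}\le|I|\,2^{2d-N}\le|I|\,2^{-2d'}\le2^{60-2000}.\qedhere
\]
\end{proof}

\begin{definition}\label{d:conflict}
Elements $(o,o')$ and $(z,z')$ of $\Omega^2$ {\em conflict} if $oz$ and $o'z'$ are holes and, in addition, $oz'$ and $o'z$ are both holes or $oo'$ and $zz'$ are both holes.
\end{definition}

This relation is symmetric, and no element conflicts with itself. We can now remove the restriction on the support.

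\begin{prop}\label{twisted}
Let $N$ be as in Theorem~\ref{raw}, and let $\sigma$ be any $(2^{998},2^{4000gN-2})$-spread distribution on $\Omega^2$. Then two independent samples from $\sigma$ conflict with probability at least $2^{-100gN-4}$.
\end{prop}

\begin{proof}
Suppose first that the pairs that are not holes have mass at least $1/2$. Conditioning $\sigma$ on them at most doubles every mass, so Theorem~\ref{raw}.2 applies to the conditional distribution. Thus a conflict has probability at least $2^{-100gN}/4$.

Otherwise the holes have mass at least $1/2$. For $A\in\GL_N(\F)$ let
\[
Z_A=\{(o,o'): oo'\text{ is a hole and }o(Ao')\text{ is not a hole}\}.
\]
By Lemma~\ref{rare}, the average of $\sigma(Z_A)$ over all $A$ is at least $1/4$. Fix an $A$ with $\sigma(Z_A)\ge1/4$, and let $\tau$ be the distribution of $(o,Ao')$ when $(o,o')$ is drawn from $\sigma$ conditioned on $Z_A$. The conditioning multiplies masses by at most~4, and $A$ permutes $\Omega$. So $\tau$ is $(2^{1000},2^{4000gN})$-spread, and its support contains no holes.

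Draw $(o,o')$ and $(z,z')$ independently from $\sigma$. With probability at least $1/16$ both lie in $Z_A$, and then $oo'$ and $zz'$ are holes. Conditioned on this event, $(o,Ao')$ and $(z,Az')$ are independent samples from $\tau$. By Theorem~\ref{raw}.2, with conditional probability at least $2^{-100gN}$ both $oz$ and $(Ao')(Az')$ are holes. In that case $o'z'$ is a hole by Lemma~\ref{auto}, and we have a conflict.
\end{proof}

\section{A sampling lemma}\label{sample-sec}

To pass from distributions to a graph we follow the argument of~\cite[Section~3]{OAI}, which combines the fingerprint method of Kleitman and Winston~\cite{KW} with entropy and a minimum cut. Our conflict relation differs from theirs, so we prove the statement for an arbitrary relation.

\begin{lemma}\label{sample}
Let $\Omega$ be a finite non-empty set, and let ``conflict'' be a symmetric, irreflexive relation on $\Omega^2$. Let $\kappa,\Lambda\ge1$ and $\gamma>0$, and suppose that two independent samples from any $(\kappa,\Lambda)$-spread distribution conflict with probability at least $\gamma$. Let $m$ and $k$ be positive integers such that
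\[
\Lambda\ge2m^2,\qquad k\ge6m/\kappa,\qquad 2^{k-1}>(|\Omega|^2+1)^{1+(\ln\Lambda)/\gamma}.
\]
Then there are $o_1,\dots,o_m\in\Omega$ such that every pairing of $\{1,\dots,m\}$ of size at least $2k$ has members $(i,i')$ and $(j,j')$ for which $(o_i,o_{i'})$ and $(o_j,o_{j'})$ conflict.
\end{lemma}

\begin{proof}
We write ``spread'' for ``$(\kappa,\Lambda)$-spread'', and we call $R\subseteq\Omega^2$ {\em thin} if no spread distribution has its support in $R$. We first cover the conflict-free subsets of $\Omega^2$ by a small number of thin sets.

Let $\Ent$ denote entropy with natural logarithms. The entropy of a spread distribution lies between $\ln|\Omega|^2-\ln\Lambda$ and $\ln|\Omega|^2$. If $R$ is not thin, then the spread distributions on $R$ form a non-empty compact convex set; let $\rho_R$ be the one of maximum entropy. By hypothesis we can fix $w_R\in R$ such that the set $D_R$ of elements of $R$ that conflict with $w_R$ has $\rho_R(D_R)\ge\gamma$. We claim that
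\begin{equation}\label{e:drop}
\Ent(\sigma)\le\Ent(\rho_R)-\gamma\quad\text{for every spread $\sigma$ on $R\setminus D_R$.}
\end{equation}
Write $\rho=\rho_R$. By maximality, the right derivative of $\Ent((1-t)\rho+t\sigma)$ at $t=0$ is not positive. This forces the support of $\sigma$ to lie in that of $\rho$, since otherwise the derivative is $+\infty$, and it gives $-\sum_w\sigma(w)\ln\rho(w)\le\Ent(\rho)$. Now apply Gibbs' inequality to $\sigma$ and to $\rho$ conditioned on $R\setminus D_R$:
\[
\Ent(\sigma)\le-\sum_w\sigma(w)\ln\frac{\rho(w)}{1-\rho(D_R)}\le\Ent(\rho)+\ln(1-\rho(D_R)).
\]
This proves~\eqref{e:drop}.

Let $J\subseteq\Omega^2$ be conflict-free. Start with $R=\Omega^2$ and repeat the following step until $R$ is thin. If $w_R\notin J$, then delete $w_R$ from $R$. If $w_R\in J$, then record $w_R$ and delete $D_R$ from $R$. Every step shrinks $R$ and preserves $J\subseteq R$. The maximum entropy never increases, so by~\eqref{e:drop} at most $1+(\ln\Lambda)/\gamma$ elements are recorded. The set of recorded elements determines the whole process, because at each step $w_R\in J$ if and only if $w_R$ is in this set. Hence there is a family $\mathcal R$ of fewer than $2^{k-1}$ thin sets such that every conflict-free set lies in a member of $\mathcal R$.

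Next we describe a set $R\in\mathcal R$. Form a network with a source, two copies of $\Omega$, and a sink. Join the source to each element of the first copy, and each element of the second copy to the sink, by an arc of capacity $\kappa/|\Omega|$. For each $(o,o')\in R$ add an arc of capacity $\Lambda/|\Omega|^2$ from $o$ in the first copy to $o'$ in the second. A flow of value~1 would be a spread distribution on $R$, so there is a cut of capacity less than~1. The arcs of this cut give sets $S_R\subseteq\Omega$ and $B_R\subseteq\Omega^2$ with
\[
|S_R|<|\Omega|/\kappa,\qquad |B_R|<|\Omega|^2/\Lambda,
\]
such that each element of $R$ has an entry in $S_R$ or lies in $B_R$.

Choose $o_1,\dots,o_m$ independently and uniformly from $\Omega$. For each $R\in\mathcal R$, the probability that $o_i\in S_R$ for at least $k$ indices $i$ is at most
\[
\binom mk\kappa^{-k}\le\Bigl(\frac{em}{k\kappa}\Bigr)^k\le2^{-k}.
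\]
The probability that some pairing of size $k$ has $(o_i,o_{i'})\in B_R$ for all of its members $(i,i')$ is at most $m^{2k}\Lambda^{-k}\le2^{-k}$. Since $|\mathcal R|<2^{k-1}$, there is an outcome in which none of these events occurs. For this outcome, consider a pairing whose images $(o_i,o_{i'})$ form a conflict-free set. The images lie in some $R\in\mathcal R$. Fewer than $k$ members of the pairing have an image with an entry in $S_R$, and fewer than $k$ have an image in $B_R$. So the pairing has size less than $2k$.
\end{proof}

\section{Graphs without large schemes}\label{main-sec}

We now put the pieces together.

\begin{prop}\label{graphs}
For every sufficiently large $m$ there is an $m$-vertex graph $G$ with $\alpha(G)\le2$ in which every clash-free pairing has size at most $2^{-990}m$.
\end{prop}

\begin{proof}
Let $N$ be the largest multiple of $M_0$ with $2^{200gN}\le m$. For large $m$ we have $N\ge M_0$, and so $m\le2^{400gN}$. By Proposition~\ref{twisted}, the relation of Definition~\ref{d:conflict} satisfies the hypothesis of Lemma~\ref{sample} with
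\[
\kappa=2^{998},\qquad\Lambda=2^{4000gN-2},\qquad\gamma=2^{-100gN-4}.
\]
Let $k=\lceil6m/\kappa\rceil$. Then $\Lambda\ge2m^2$. The last inequality required in Lemma~\ref{sample} holds for large $m$, because the logarithm of its right side is $O(N^32^{100gN})=o(m)$. Take $o_1,\dots,o_m$ from the lemma.

Let $G$ have vertex set $\{1,\dots,m\}$, where distinct $i,j$ are adjacent unless $o_io_j$ is a hole. By Theorem~\ref{raw}.1 we have $\alpha(G)\le2$. By Remark~\ref{r:clash}, two members of a pairing clash whenever their images conflict. So every clash-free pairing has size less than $2k\le2^{-990}m$.
\end{proof}

\begin{theorem}\label{general}
For every sufficiently large $m$ there is an $m$-vertex graph $G$ with $\alpha(G)\le2$ that has the following property. If $H$ has minimum degree at least $10^{102}$ and $G$ has an $H$-Duchet scheme, then
\[
|V(H)|+2\omega(H)\le(1+10^{-100})m .
\]
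\end{theorem}

\begin{proof}
Apply Lemma~\ref{count} to the graph of Proposition~\ref{graphs}, and note that $18/(10^{102}-1)<10^{-100}/2$ and $5\sqrt{7\cdot2^{-990}}<10^{-140}$.
\end{proof}

\begin{theorem}\label{main}
For every sufficiently large $p$ there is a $p$-chromatic graph $G_p$ with independence number~2 that has no $K_q$-Duchet scheme for any $q>(2/3+10^{-100})p$. In particular, Conjecture~\ref{conj} is false for all sufficiently large $p$.
\end{theorem}

\begin{proof}
Take the graph of Theorem~\ref{general} with $m=2p$. Its chromatic number is at least $p$, so it has a $p$-chromatic induced subgraph $G_p$. If $q>2p/3$ and $G_p$ has a $K_q$-Duchet scheme, then Theorem~\ref{general} gives $3q\le(1+10^{-100})2p$, and so $q\le(2/3+10^{-100})p$. It follows that $G_p$ is not complete, and hence $\alpha(G_p)=2$.
\end{proof}

As mentioned in the introduction, every $p$-chromatic graph with independence number~2 has a complete minor of order at least $2p/3$. So for these graphs Theorem~\ref{main} is sharp up to the term $10^{-100}$.

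The theorem also applies to other relaxations of complete minors. A {\em quasi-$K_q$-minor} (see~\cite{BHLN}) consists of $q$ disjoint non-empty vertex sets such that the union of any two induces a connected subgraph. Choosing a root in each set, and joining each two roots inside the union of their sets, we get a $K_q$-scheme. Therefore:

\begin{cor}
If $q>(2/3+10^{-100})p$, then $G_p$ has no $K_q$-scheme and no quasi-$K_q$-minor. \qed
\end{cor}

Finally, one may weaken Conjecture~\ref{conj} by keeping $p$ vertices and asking for fewer edges. Let $H_{p,s}$ be the $p$-vertex graph obtained by joining every vertex of a clique of size $s$ to every vertex of a stable set of size $p-s$. Chen and Deng~\cite{CD} proved that every $p$-chromatic graph with independence number~2 has an $H_{p,s}$-minor whenever $1\le s\le p/2$. Just beyond their range, not even a Duchet scheme is guaranteed.

\begin{cor}\label{split}
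If $(1/2+10^{-100})p<s\le p$, then $G_p$ has no $H_{p,s}$-Duchet scheme.
\end{cor}

\begin{proof}
The graph $H=H_{p,s}$ has minimum degree at least $s-1$, and
$|V(H)|+2\omega(H)\ge p+2s>(1+10^{-100})2p$. Now use Theorem~\ref{general}.
\end{proof}

\section{Open questions}\label{question-sec}

\begin{enumerate}
\item What is the largest $c$ such that every $p$-chromatic graph has a $K_q$-Duchet scheme with $q\ge(c-o(1))p$? By~\cite{Norin} and Theorem~\ref{main}, $1/3\le c\le2/3+10^{-100}$. The conjectured bound $\chi(G)\le\frac32h(G)$ of~\cite{Wood} would give $c\ge2/3$.
\item What is the least $p$ for which Conjecture~\ref{conj} fails? Is it true for $p=7$?
\item Does every $p$-chromatic graph have an $H$-Duchet scheme for every bipartite graph $H$ on $p$ vertices?
\item What is the best exponent in Theorem~\ref{kempe}?
\item Our methods say nothing about small cliques. In particular, the question from~\cite{KPR} of whether $K_5$-schemes and $K_6$-schemes always contain rooted minors is not settled here.
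\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BKT} T.~B\"ohme, A.~Kostochka and A.~Thomason, Hadwiger numbers and over-dominating colourings, {\em Discrete Math.} 310 (2010), 2662--2665.

\bibitem{BHLN} M.~Bonamy, M.~Heinrich, C.~Legrand-Duchesne and J.~Narboni, On a recolouring version of Hadwiger's conjecture, arXiv:2103.10684.

\bibitem{CD} R.~Chen and Z.~Deng, Seymour and Woodall's conjecture holds for graphs with independence number two, arXiv preprint, 2024.

\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King and F.~Pfender, Improving $R(3,k)$ in just two bites, arXiv preprint, 2025.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982), 167--172.

\bibitem{KM} M.~Kriesell and S.~Mohr, Kempe chains and rooted minors, arXiv:1911.09998.

\bibitem{KSSW} M.~K\"uhn, L.~Sauermann, R.~Steiner and Y.~Wigderson, Disproof of the odd Hadwiger conjecture, arXiv:2512.20392.

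\bibitem{KPR} A.~K\"undgen, M.~J.~Pelsmajer and R.~Ramamurthi, Finding minors in graphs with a given path structure, arXiv:1207.6141.

\bibitem{Norin} S.~Norin, arXiv:2612.26943, 2026. See also the account in~\cite{Wood}.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint dated September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Wood} D.~R.~Wood, Hadwiger's conjecture and chordal partitions, arXiv:2612.31855.

\end{thebibliography}

\end{document}
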